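\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\allowdisplaybreaks
\begin{document}

\title{A short proof of the characterization\\ of $L^{2}$-regular convex polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A convex body $C\subset\mathbb{R}^{d}$ is called $L^{2}$-regular when the
number of integer points in a randomly rotated and translated copy of $\rho C$
has variance at least $c\,\rho^{d-1}$. G.~Travaglini and M.~R.~Tupputi showed
that the convex polygons without this property are exactly the centrally
symmetric ones whose vertices lie on a circle.

We give a short and self-contained proof of their theorem. Both implications
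follow from one asymptotic formula, obtained by applying the Plancherel
identity to the projections of opposite sides. The proof also improves their
upper bound for the exceptional polygons, and it extends to convex polytopes
of any dimension.
\end{abstract}

\section{Introduction}

Discrepancy theory measures how evenly $N$ points can be spread over the torus
$\mathbb{T}^{d}=\mathbb{R}^{d}/\mathbb{Z}^{d}$, by comparing the number of
points in a test set with $N$ times its volume. When the test sets are the
translated, rotated and contracted copies of a convex body, J.~Beck
\cite{Beck} and H.~Montgomery \cite{mont} showed that the mean square error is
at least $c\,N^{(d-1)/d}$. Cubic grids attain this order, and for a grid the
question becomes a lattice point problem. We refer to \cite{Schlie} for a
recent survey of such problems.

Below, $c$ and $c_{1}$ stand for positive constants, not necessarily the same
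at each occurrence. Like the constants implied by $\mathcal{O}$, they may
depend on the body under consideration.

\bigskip

Let $d\geq2$ and let $C\subset\mathbb{R}^{d}$ be a convex body, with volume
$|C|$ and characteristic function $\chi_{C}$. For $\rho\geq1$,
$\sigma\in SO(d)$ and $t\in\mathbb{T}^{d}$ put
\[
D_{C}^{\rho}(\sigma,t):=\operatorname{card}\left(\mathbb{Z}^{d}\cap
(\rho\sigma(C)+t)\right)-\rho^{d}|C|\ .
\]
We write $\Vert D_{C}^{\rho}\Vert_{2}$ for the norm in
$L^{2}(SO(d)\times\mathbb{T}^{d})$, with normalized Haar measure. We also put
\[
\widehat{\chi_{C}}(\xi):=\int_{C}e^{-2\pi i\xi\cdot x}\,dx\ ,\qquad
G_{C}(r):=4\pi^{2}r^{2}\int_{|\xi|=r}|\widehat{\chi_{C}}(\xi)|^{2}\,d\xi\ ,
\]
where the last integral is taken with respect to surface measure (arc length
if $d=2$).

The function $t\mapsto D_{C}^{\rho}(\sigma,t)$ has mean zero, and its Fourier
coefficient at $k\neq0$ is $\rho^{d}\widehat{\chi_{C}}(-\rho\sigma^{-1}k)$.
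Following D.~Kendall \cite{Kendall}, we apply the Parseval identity.
Integration in $\sigma$ then averages $|\widehat{\chi_{C}}|^{2}$ over the
sphere of radius $\rho|k|$, so that
\begin{equation}
\Vert D_{C}^{\rho}\Vert_{2}^{2}=\frac{\rho^{d-1}}{4\pi^{2}\omega_{d}}
\sum_{0\neq k\in\mathbb{Z}^{d}}\frac{G_{C}(\rho|k|)}{|k|^{d+1}}\ ,
\label{parseval}
\end{equation}
where $\omega_{d}$ is the surface measure of the unit sphere. The function
$G_{C}$ is bounded, by results of A.~Podkorytov \cite{Pod} in the plane and of
L.~Brandolini, S.~Hofmann and A.~Iosevich \cite{BHI} in general. Hence
$\Vert D_{C}^{\rho}\Vert_{2}\leq c\,\rho^{(d-1)/2}$. We shall not need this
bound; our subject is the matching bound from below.

\section{$L^{2}$-regularity of convex bodies}

The body $C$ is called $L^{2}$\emph{-regular} if
\begin{equation}
\Vert D_{C}^{\rho}\Vert_{2}\geq c\,\rho^{(d-1)/2}\qquad
\text{for every }\rho\geq1\ , \label{regular}
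\end{equation}
and $L^{2}$\emph{-irregular} otherwise.

L.~Parnovski and A.~Sobolev \cite{PS} discovered that a ball is irregular
precisely in the dimensions $d\equiv1\pmod 4$. Smooth bodies with positive
curvature were then classified in \cite{BCGT}. Simplices are regular
\cite{BCT}, and so are the piecewise smooth planar convex bodies other than
polygons \cite{BRT}. Polygons were settled by G.~Travaglini and M.~R.~Tupputi
\cite{TT}, in terms of the following class.

\begin{definition}
A convex polygon belongs to $\mathfrak{P}$ if its vertices lie on a circle and
it is invariant under the reflection in the centre of that circle.
\end{definition}

The proof in \cite{TT} is the only earlier one known to us. It treats
separately three ways in which a polygon can fail to be in $\mathfrak{P}$: a
side with no parallel side, two parallel sides of unequal length, and two
equal parallel sides which do not span a rectangle. The first case is referred
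to \cite{BCT}. The other two rest on pointwise trigonometric inequalities,
with further subcases in the third. A fourth argument deals with the polygons
in $\mathfrak{P}$.

We replace these four arguments by one computation. Near the normal to a side
we do not look for points where $\widehat{\chi_{P}}$ is large or small.
Instead we evaluate the integral of $|\widehat{\chi_{P}}|^{2}$ by the
one-dimensional Plancherel identity. The three cases above then become one:
two intervals on a line are different.

The remaining tools are borrowed. Green's formula and the localization near
the normals are used in \cite{BCT,TT}, and the approximation of
$\widehat{\chi_{P}}$ by the transforms of two opposite faces also occurs in
the theory of spectral sets \cite{GL}. Our cut at the angle $r^{-1/2}$ is the
one made for the square in \cite[Section 2]{TT}, where the resulting estimate
is credited to \cite{BCT}. The use of simultaneous approximation to find
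exceptional dilations comes from \cite{PS} and was adopted in \cite{TT}.
Finally, formulas of the same type as (\ref{asymptotic}) below are familiar in
small-angle scattering, where the mean term is Porod's law and parallel
interfaces are known to add oscillating terms \cite{Cic}. For the mean term in
the lattice point problem see \cite{Jan}.

\section{Statements of the results}

Our aim is a new proof of the following theorem.

\begin{theorem}[Travaglini and Tupputi]
\label{main}The $L^{2}$-irregular convex polygons are exactly the members of
$\mathfrak{P}$.
\end{theorem}

Irregularity will be obtained in a quantitative form. In \cite{TT} the next
estimate appears with $32$ in place of $4$.

\begin{proposition}
\label{small}Let $P\in\mathfrak{P}$. There are integers
$\rho_{u}\rightarrow+\infty$ such that, for every $\varepsilon>0$,
\[
\Vert D_{P}^{\rho_{u}}\Vert_{2}\leq c_{\varepsilon}\,\rho_{u}^{1/2}
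\left(\log\rho_{u}\right)^{-1/(4+\varepsilon)}\ .
\]
\end{proposition}

In particular, Theorem \ref{main} remains true if (\ref{regular}) is required
only for large $\rho$.

\bigskip

Given a convex polygon $P$, let $\mathcal{N}$ be the finite set of all unit
vectors orthogonal to some side of $P$; thus $\mathcal{N}=-\mathcal{N}$. For
$\nu\in\mathcal{N}$ consider the two subsets of $P$ on which $x\cdot\nu$ is
largest and smallest. One of them is a side, and the other is a side or a
vertex. Let $I_{\nu}$ and $J_{\nu}$ be their respective orthogonal projections
on the line $\nu^{\perp}$, and let $w_{\nu}$ be the width of $P$ in the
direction $\nu$. We denote the length of a subset of this line by $|\cdot|$,
and the symmetric difference by $\triangle$.

Both results follow from two lemmas.

\begin{lemma}
\label{analytic}For every convex polygon $P$ and every $r\geq1$,
\begin{equation}
G_{P}(r)=\sum_{\nu\in\mathcal{N}}\Big(|I_{\nu}\triangle J_{\nu}|
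+4\,|I_{\nu}\cap J_{\nu}|\sin^{2}(\pi rw_{\nu})\Big)
+\mathcal{O}(r^{-1/2})\ . \label{asymptotic}
\end{equation}
\end{lemma}

\begin{lemma}
\label{geometric}A convex polygon belongs to $\mathfrak{P}$ if and only if
$I_{\nu}=J_{\nu}$ for every $\nu\in\mathcal{N}$.
\end{lemma}

\section{Notation and preliminary arguments}

For a side $S$ of $P$, let $\tau_{S}$ be a unit vector along $S$ and let
$\nu_{S}$ be the outward unit normal. If $|\xi|=r$, Green's formula for the
field $x\mapsto e^{-2\pi i\xi\cdot x}\,\xi/r$ reads
\begin{equation}
-2\pi ir\,\widehat{\chi_{P}}(\xi)=\sum_{S}\frac{\xi\cdot\nu_{S}}{r}
\int_{S}e^{-2\pi i\xi\cdot x}\,dx\ . \label{green}
\end{equation}
Direct integration over a side $S$, or over a bounded interval
$I\subset\mathbb{R}$, gives
\begin{equation}
\left\vert\int_{S}e^{-2\pi i\xi\cdot x}\,dx\right\vert
\leq\frac{1}{\pi|\xi\cdot\tau_{S}|}\ ,\qquad
|\widehat{\chi_{I}}(s)|\leq\min\left(|I|,\frac{1}{\pi|s|}\right)\ .
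\label{segment}
\end{equation}

We also recall Dirichlet's theorem: \emph{given real numbers
$\alpha_{1},\ldots,\alpha_{M}$ and a positive integer $u$, there is an integer
$1\leq q\leq u^{M}$ such that every $q\alpha_{j}$ is within $1/u$ of an
integer.} To see this, divide $\mathbb{T}^{M}$ into $u^{M}$ cubes of side
$1/u$. Two of the points $n(\alpha_{1},\ldots,\alpha_{M})$, with
$0\leq n\leq u^{M}$, fall in the same cube, and $q$ is the difference of their
indices.

\section{Proofs}

\begin{proof}[Proof of Lemma \ref{analytic}]
Since $G_{P}$ is continuous, we may assume that $r$ is large. For
$\nu\in\mathcal{N}$ let $\Gamma_{\nu}$ be the arc of the circle $|\xi|=r$ on
which $\xi\cdot\nu>0$ and the distance from the line $\mathbb{R}\nu$ is at
most $\sqrt{r}$. These arcs are disjoint.

Outside the arcs we have $|\xi\cdot\tau_{S}|>\sqrt{r}$ for every side $S$.
Moreover, (\ref{green}) and (\ref{segment}) give
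$r^{2}|\widehat{\chi_{P}}(\xi)|^{2}\leq c\sum_{S}|\xi\cdot\tau_{S}|^{-2}$.
Writing $|\xi\cdot\tau_{S}|=r\sin\theta$ in each term, we see that this part
of the circle contributes to $G_{P}(r)$ at most
\[
c\int_{r^{-1/2}}^{\pi/2}\frac{r\,d\theta}{(r\sin\theta)^{2}}
=\mathcal{O}(r^{-1/2})\ .
\]

Now fix $\nu$ and drop it from the subscripts. A translation of $P$ does not
change $|\widehat{\chi_{P}}|$, so we may choose coordinates in which
$\nu=(0,1)$, the top of $P$ is $I\times\{0\}$, and its bottom is
$J\times\{-w\}$. The arc $\Gamma$ consists of the points $\xi=(s,z)$ with
$|s|\leq\sqrt{r}$ and $z=\sqrt{r^{2}-s^{2}}$. On it
\[
0\leq r-z\leq s^{2}/r\leq1\ .
\]
A side which is not horizontal satisfies $|\xi\cdot\tau_{S}|\geq c\,r$ on
$\Gamma$, so its term in (\ref{green}) is $\mathcal{O}(1/r)$. For a horizontal
side, $\xi\cdot\nu_{S}/r=\pm z/r=\pm1+\mathcal{O}(1/r)$. Since
$\widehat{\chi_{I}}$ and $\widehat{\chi_{J}}$ are bounded, we get
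\[
4\pi^{2}r^{2}|\widehat{\chi_{P}}(\xi)|^{2}
=\left\vert\widehat{\chi_{I}}(s)-e^{2\pi izw}\,\widehat{\chi_{J}}(s)
\right\vert^{2}+\mathcal{O}(1/r)\ .
\]
(If $I$ or $J$ is a point, its transform is zero.) Replacing $z$ by $r$ in the
exponential affects only the mixed term of the square, and by (\ref{segment})
the change is at most
\[
4\pi w\,(r-z)\,|\widehat{\chi_{I}}(s)\,\widehat{\chi_{J}}(s)|
\leq4\pi w\,\frac{s^{2}}{r}\,\frac{1}{\pi^{2}s^{2}}=\mathcal{O}(1/r)\ .
\]
The element of length on $\Gamma$ is $(r/z)\,ds=(1+\mathcal{O}(1/r))\,ds$.
Therefore $\Gamma$ contributes to $G_{P}(r)$ the amount
\[
\int_{-\sqrt{r}}^{\sqrt{r}}\left\vert\widehat{\chi_{I}}(s)
-e^{2\pi irw}\,\widehat{\chi_{J}}(s)\right\vert^{2}ds+\mathcal{O}(r^{-1/2})\ .
\]
The integrand is $\mathcal{O}(s^{-2})$, so we may integrate over the whole
line with a further error $\mathcal{O}(r^{-1/2})$. By the Plancherel identity
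the resulting integral equals
\[
\int_{\mathbb{R}}\left\vert\chi_{I}(x)-e^{2\pi irw}\chi_{J}(x)\right\vert^{2}dx
=|I\triangle J|+4\,|I\cap J|\sin^{2}(\pi rw)\ .
\]
Summing over $\nu$ we obtain (\ref{asymptotic}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{geometric}]
The equalities $I_{\nu}=J_{\nu}$ say that every side of $P$ has a parallel
side, and that the two are opposite sides of a rectangle. This is true if
$P\in\mathfrak{P}$, because the endpoints of two diameters of a circle are the
vertices of a rectangle.

Conversely, assume this condition. Then $P$ has an even number of vertices
$P_{1},\ldots,P_{2n}$, which we list in cyclic order with indices modulo $2n$.
The outward normals turn monotonically and come in opposite pairs, so the side
parallel to $P_{h}P_{h+1}$ is $P_{h+n}P_{h+n+1}$. The segments $P_{h}P_{h+n}$
and $P_{h+1}P_{h+n+1}$ are thus the diagonals of a rectangle, and have the
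same midpoint and the same length. As this holds for every $h$, all the
segments $P_{h}P_{h+n}$ are diameters of one circle. Hence $P\in\mathfrak{P}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
By (\ref{parseval}) and the two lemmas,
\begin{equation}
\rho^{-1}\Vert D_{P}^{\rho}\Vert_{2}^{2}\leq c\sum_{\nu\in\mathcal{N}}\
\sum_{0\neq k\in\mathbb{Z}^{2}}\frac{\sin^{2}(\pi\rho|k|w_{\nu})}{|k|^{3}}
+c\,\rho^{-1/2}\ . \label{upper}
\end{equation}
Given an integer $u\geq2$, apply Dirichlet's theorem to the $M\leq c\,u^{2}$
numbers $u^{2}|k|w_{\nu}$ with $0<|k|\leq u$ and $\nu\in\mathcal{N}$, and put
$\rho_{u}:=qu^{2}$. Take $\rho=\rho_{u}$ in (\ref{upper}). The sines with
$|k|\leq u$ have modulus at most $\pi/u$. Also
$\sum_{|k|>u}|k|^{-3}\leq c/u$ and $\rho_{u}^{-1/2}\leq1/u$. Hence
\[
\Vert D_{P}^{\rho_{u}}\Vert_{2}^{2}\leq c\,\rho_{u}/u\ .
\]
To conclude, note that $\rho_{u}\geq u^{2}$ and
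$\log\rho_{u}\leq(M+2)\log u\leq c_{\varepsilon}\,u^{2+\varepsilon/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The members of $\mathfrak{P}$ are irregular by Proposition \ref{small}. Let
$P\notin\mathfrak{P}$. By Lemma \ref{geometric} we have $I_{\nu}\neq J_{\nu}$
for some $\nu$. These sets are compact and convex, and at least one has
positive length, so $a:=|I_{\nu}\triangle J_{\nu}|>0$. By Lemma \ref{analytic}
there is a positive integer $m$ such that $G_{P}(r)\geq a/2$ for $r\geq m$.
Keeping only the term $k=(m,0)$ in (\ref{parseval}), we obtain
$\Vert D_{P}^{\rho}\Vert_{2}^{2}\geq c\,\rho$ for every $\rho\geq1$.
\end{proof}

\section{The multi-dimensional case}

The planar proof is now complete. We add that the same idea settles the case
of polytopes, which was left open in \cite{TT}. For a convex polytope
$P\subset\mathbb{R}^{d}$ with non-empty interior, define $\mathcal{N}$,
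$I_{\nu}$, $J_{\nu}$ and $w_{\nu}$ as before, with facets in place of sides
and $(d-1)$-dimensional measure in place of length.

\begin{theorem}
\label{polytopes}Let $d\geq2$. A convex polytope in $\mathbb{R}^{d}$ is
$L^{2}$-irregular if and only if $I_{\nu}=J_{\nu}$ for every
$\nu\in\mathcal{N}$, that is, if and only if each facet is carried onto
another facet by a translation orthogonal to it.
\end{theorem}

\begin{proof}
It is enough to prove (\ref{asymptotic}) in $\mathbb{R}^{d}$. The last two
proofs, with $|k|^{-d-1}$ in place of $|k|^{-3}$ and with $M\leq c\,u^{d}$,
then give $\Vert D_{P}^{\rho_{u}}\Vert_{2}^{2}\leq c\,\rho_{u}^{d-1}/u$ if
$I_{\nu}=J_{\nu}$ for all $\nu$, and (\ref{regular}) otherwise.

We use induction on $d$, starting from Lemma \ref{analytic}. Let $d\geq3$ and
$r\geq2$. For a facet $F$ with outward unit normal $\nu_{F}$ put
$f_{F}(\xi):=\int_{F}e^{-2\pi i\xi\cdot x}dx$. The divergence theorem gives
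$-2\pi i\,\widehat{\chi_{P}}(\xi)\,\xi=\sum_{F}f_{F}(\xi)\,\nu_{F}$, and so
\begin{equation}
G_{P}(r)=\sum_{F,F'}\nu_{F}\cdot\nu_{F'}\int_{|\xi|=r}
f_{F}\,\overline{f_{F'}}\,d\xi\ . \label{pairs}
\end{equation}
Let $I$ be the projection of $F$ on $\nu_{F}^{\perp}$, and write
$\xi=s\pm z\nu_{F}$ with $s\in\nu_{F}^{\perp}$ and $z=\sqrt{r^{2}-|s|^{2}}$.
Then $|f_{F}(\xi)|=|\widehat{\chi_{I}}(s)|$, and the surface element is
$(r/z)\,ds$. By induction $G_{I}$ is bounded. Hence, for $0<R<r$,
\begin{equation}
\int_{|\xi|=r,\ |s|\geq R}|f_{F}|^{2}\,d\xi
\leq c\int_{R}^{r}\frac{r\,dy}{y^{2}\sqrt{r^{2}-y^{2}}}
=c\,\frac{\sqrt{r^{2}-R^{2}}}{rR}\leq\frac{c}{R}\ . \label{tail}
\end{equation}
Since $f_{F}$ is bounded, the choice $R=1$ shows that
$\int_{|\xi|=r}|f_{F}|^{2}\,d\xi\leq c$.

If $F$ and $F'$ are not parallel, each point of the sphere is at distance at
least $c_{1}r$ from one of the lines $\mathbb{R}\nu_{F}$ and
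$\mathbb{R}\nu_{F'}$. By (\ref{tail}) and the Cauchy--Schwarz inequality, the
integral in (\ref{pairs}) is then $\mathcal{O}(r^{-1/2})$.

Suppose that $F'$ is equal or parallel to $F$. Let $I'$ be its projection on
$\nu_{F}^{\perp}$, and let $w\geq0$ be the distance between the hyperplanes of
the two facets. By (\ref{tail}) with $R=\sqrt{r}$, the integral in
(\ref{pairs}) is
\[
2\int_{|s|\leq\sqrt{r}}\widehat{\chi_{I}}(s)\,
\overline{\widehat{\chi_{I'}}(s)}\ \frac{r}{z}\cos(2\pi zw)\,ds
+\mathcal{O}(r^{-1/2})\ .
\]
Here $(r/z)\cos(2\pi zw)=\cos(2\pi rw)+\mathcal{O}(|s|^{2}/r)$. Moreover
$\int_{|s|=y}|\widehat{\chi_{I}}\,\widehat{\chi_{I'}}|\leq c\,y^{-2}$, because
$G_{I}$ and $G_{I'}$ are bounded. Thus dropping the term
$\mathcal{O}(|s|^{2}/r)$ and then integrating over all of $\nu_{F}^{\perp}$
costs at most
\[
\frac{c}{r}\int_{0}^{\sqrt{r}}dy+c\int_{\sqrt{r}}^{+\infty}\frac{dy}{y^{2}}
=\mathcal{O}(r^{-1/2})\ .
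\]
By the Plancherel identity we are left with $2\,|I\cap I'|\cos(2\pi rw)$.
Altogether
\[
G_{P}(r)=\sum_{\nu\in\mathcal{N}}\Big(|I_{\nu}|+|J_{\nu}|
-2\,|I_{\nu}\cap J_{\nu}|\cos(2\pi rw_{\nu})\Big)+\mathcal{O}(r^{-1/2})\ ,
\]
which is (\ref{asymptotic}).
\end{proof}

The role of the circumscribed circle is peculiar to the plane. The octahedron
$|x_{1}|+|x_{2}|+|x_{3}|\leq1$ is centrally symmetric and inscribed in a
sphere, but it is $L^{2}$-regular, since its opposite faces are not translates
of each other. The rhombic dodecahedron, given by $|x_{i}|+|x_{j}|\leq1$ for
$1\leq i<j\leq3$, cannot be inscribed in a sphere. It is nevertheless
$L^{2}$-irregular, since the reflections in the planes $x_{i}=\pm x_{j}$
exchange the pairs of faces parallel to them.

\end{document}
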